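\documentclass[10pt,oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\title{Context Mixing with the Optimal Number of Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that the best maximum entropy mixing of $m$ quantum states can be found to relative accuracy $\epsilon$ from $O(\epsilon^{-2}\ln m)$ copies of an unknown target, in any dimension and without commutativity. This improves the $O(\epsilon^{-2}\ln^2m)$ given by shadow tomography, and is optimal including the leading constant. We also give a gapped ground state search over $K$ candidates that combines the optimal order of copies with a running time scaling as $\sqrt K$, and a fast rate for linear mixing, where noncommutativity provably costs a logarithm.
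\end{abstract}

\section{Context Mixing}
In context mixing \cite{Mahoney}, several known models are combined into one model of an unknown source. Let the models, or contexts, be full rank density operators $\sigma_1,\dots,\sigma_m$, $m\ge2$, on a space $\mathcal H$ of finite dimension $d$. We receive $n$ copies of an arbitrary target state $\mu$. Probability distributions are the case in which all operators are diagonal. With $\eta_i:=-\ln\sigma_i$, the linear and the maximum entropy mixings are
\begin{equation}
P^{(L)}_\omega:=\sum_i\omega_i\sigma_i,\qquad
P^{(ME)}_\omega:=\frac1{Z(\omega)}\exp\Big(-\sum_i\omega_i\eta_i\Big),
\end{equation}
where $Z(\omega)$ normalizes the trace. (Our sign of $\omega$ in $P^{(ME)}_\omega$ is opposite to that of \cite{Ima1}.) Minimizing the relative entropy $D(\mu\|P^{(ME)}_\omega)$ over a compact set $\Omega\subset\mathbb R^m$ amounts to minimizing
\begin{equation}
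E(\omega):=\tr\mu g_\omega,\qquad
g_\omega:=-\ln P^{(ME)}_\omega=\ln Z(\omega)+\sum_i\omega_i\eta_i .
\end{equation}
We judge a procedure with random output $\omega$ by its excess energy
\begin{equation}
\Delta:=\Ex\,E(\omega)-E_*,\qquad E_*:=\min_\Omega E .
\end{equation}
The \emph{width} of a Hermitian operator is its largest eigenvalue minus its smallest. Let $L$ bound the widths of the $\eta_i$. Relative accuracy $\epsilon$ means $\Delta\le\epsilon L$.

Imafuku mapped this problem to a ground state search, for distributions in \cite{Ima1} and for noncommuting contexts in \cite{Ima2}. Apart from a penalty term that stands in for $\ln Z$, the construction for finite $\Omega$ is
\begin{equation}\label{eq:G}
G:=\sum_{\omega\in\Omega}|\omega\rangle\langle\omega|\otimes g_\omega,\qquad
H_{\rm eff}:=\tr_{\mathcal H}\big[(I\otimes\mu)G\big]=\sum_{\omega\in\Omega}E(\omega)|\omega\rangle\langle\omega| .
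\end{equation}
Annealing $H_{\rm eff}$ for a time $T$ consumes $O(T^2)$ copies \cite{Ima2}. The required $T$, and hence the number of copies, is left open there.

Later work gives bounds by other means. Take $\Omega$ to be the probability simplex. Gradient descent for quantum Boltzmann machines uses a number of copies polynomial in $m$ \cite{CB}. It also suffices to estimate every $\tr\mu\eta_i$, which is shadow tomography \cite{Aar}. The best dimension-free bound for that task is $O(\epsilon^{-2}\ln^2m)$ \cite{JHL,GPSTW}. If dependence on $d$ is allowed, there are also the bounds $O(\epsilon^{-3}\ln m\sqrt{\ln d})$ \cite{COPW} and, for $\epsilon\lesssim1/d$, $O(\epsilon^{-2}\ln m)$ (see \cite{GPSTW}). For commuting contexts, maximum likelihood and Hoeffding's inequality give
\begin{equation}\label{eq:main}
\Delta\le L\sqrt{\frac{\ln m}{2n}} .
\end{equation}

Our main result, Theorem~\ref{thm:main}, is that eq.~(\ref{eq:main}) holds for arbitrary contexts, with the same constant. Its measurement comes from the minimax theorem and is not claimed to be efficient. It does not estimate all the $\tr\mu\eta_i$, so the corresponding question for shadow tomography remains open. Theorem~\ref{thm:ground} gives an explicit search for eq.~(\ref{eq:G}), and Theorem~\ref{thm:linear} treats linear mixing. All three rest on the calculation in the next section.

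We use the following standard facts \cite{Carlen}. The logarithm is operator monotone and operator concave, and $-x\ln x$ is operator concave. By joint convexity and homogeneity, $D(A\|B):=\tr A(\ln A-\ln B)$ satisfies
\begin{equation}\label{eq:joint}
D\Big(\sum_jA_j\Big\|\sum_jB_j\Big)\le\sum_jD(A_j\|B_j)
\end{equation}
for positive definite operators of any trace. We write $\langle X\rangle$ for the expectation of $X$ in the appropriate tensor power of $\mu$.

\section{Mapping to a Measurement}
Classically, weights $A_j\ge0$ become probabilities on division by $S=\sum_jA_j$. For operators with $S>0$ we use the measurement of Beigi and Tomamichel \cite{BT},
\begin{equation}\label{eq:M}
M_j:=\Phi_S(A_j),\qquad \Phi_S(A):=\int_0^\infty(S+t)^{-1}A(S+t)^{-1}dt .
\end{equation}
The map $\Phi_S$ is the derivative of the logarithm at $S$. It preserves positivity, it is self-adjoint for the trace inner product, and $\Phi_S(S\,u(S))=u(S)$ for every function $u$. In particular $\sum_jM_j=I$. Our aim is to control how this measurement responds to one additional copy.

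Let $W(s)$ be a smooth family of injective operators with $W'=-\frac12BW$, where $B=B(s)$ is Hermitian. Put
\begin{equation}
S:=W^\dagger W,\qquad V_t:=W(S+t)^{-1},\qquad U_t:=I-2W(S+t)^{-1}W^\dagger .
\end{equation}
The singular value decomposition of $W$ shows that
\begin{equation}\label{eq:iso}
\int_0^\infty V_t^\dagger V_t\,dt=I,\qquad -I\le U_t\le I .
\end{equation}
Since $S'=-W^\dagger BW$, differentiation gives
\begin{equation}\label{eq:flow}
V_t'=-\tfrac12U_tBV_t,\qquad (\ln S)'=-\int_0^\infty V_t^\dagger BV_t\,dt .
\end{equation}
Notice that the isometry $(V_t)_{t>0}$ moves at speed at most $\|B\|/2$, however badly $S$ is conditioned. This yields operator forms of the lemmas of Hoeffding and Bennett.

\begin{lemma}\label{lem:op}
Let $A_j\ge0$ with $S=\sum_jA_j>0$, and let $h_j$ be Hermitian with $\|h_j\|\le r$. For $\beta>0$ define $\mathcal R$ by
\begin{equation}
\ln\sum_jA_j\otimes e^{-\beta h_j}=(\ln S)\otimes I-\beta\sum_jM_j\otimes h_j+\mathcal R .
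\end{equation}
Then $\pm\mathcal R\le\frac12\beta^2r^2I$. If $\beta r\le1$, then also $\pm\mathcal R\le\beta^2\sum_jM_j\otimes h_j^2$.
\end{lemma}

\begin{proof}
Take $W(s)=\sum_j|j\rangle\otimes A_j^{1/2}\otimes e^{-sh_j/2}$, so that $B=\sum_j|j\rangle\langle j|\otimes I\otimes h_j$ is constant. By eq.~(\ref{eq:flow}), the derivative of $\ln S(s)$ at $s=0$ is $-\sum_jM_j\otimes h_j$, and
\[
(\ln S)''=\int_0^\infty V_t^\dagger BU_tBV_t\,dt .
\]
Hence $\pm(\ln S)''\le Q(s):=\int_0^\infty V_t^\dagger B^2V_t\,dt\le r^2I$. Taylor's formula $\mathcal R=\int_0^\beta(\beta-s)(\ln S)''ds$ gives the first claim. Next,
\[
Q'=-\frac12\int_0^\infty(BV_t)^\dagger(U_tB+BU_t)(BV_t)\,dt\le rQ .
\]
Thus $Q(s)\le e^{rs}Q(0)$, where $Q(0)=\sum_jM_j\otimes h_j^2$. The second claim follows from $\int_0^\beta(\beta-s)e^{rs}ds\le\beta^2$ for $\beta r\le1$.
\end{proof}

With Lemma~\ref{lem:op}, the analysis of exponential weights \cite{CBL} extends to noncommuting losses $h_1,\dots,h_K$. Draw $k$ uniformly from $\{0,\dots,n\}$ and apply eq.~(\ref{eq:M}) to $k$ copies with $A_j=(e^{-\beta h_j})^{\otimes k}$. The numbers $F_k:=\langle\ln\sum_j(e^{-\beta h_j})^{\otimes k}\rangle$ satisfy $F_0=\ln K$ and, by operator monotonicity, $F_{n+1}\ge-\beta(n+1)\min_j\langle h_j\rangle$. Bounding each $F_{k+1}-F_k$ by the lemma and summing, we find that the outcome $j$ obeys
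\begin{equation}\label{eq:hedge}
\Ex\big[\langle h_j\rangle-\beta\langle h_j^2\rangle\big]\le\min_j\langle h_j\rangle+\frac{\ln K}{\beta(n+1)}
\qquad(\beta r\le1).
\end{equation}

\section{Optimal Number of Copies}\label{sec:opt}
Eq.~(\ref{eq:hedge}) charges for the number of candidates, which is infinite for the simplex. Our aim now is to be charged only for the vertices, although $\ln Z$ is nonlinear and the best mixing is generally not a vertex.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:hull}
g_\omega=f(\omega)I+\sum_{j=1}^Kw_j(\omega)h_j\qquad(\omega\in\Omega),
\end{equation}
where $K\ge2$, $f$ is real, $w(\omega)$ is a probability vector, and the $h_j$ are Hermitian of width at most $R>0$. For every $n\ge1$ there is a measurement on $n$ copies, with outcomes in $\Omega$, such that
\begin{equation}\label{eq:thm}
\Delta\le R\sqrt{\frac{\ln K}{2n}}\qquad\text{for every }\mu .
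\end{equation}
In particular, eq.~(\ref{eq:main}) holds for all contexts when $\Omega$ lies in the simplex. For the full simplex, the worst case over contexts of the best guarantee is $(1-o(1))L\sqrt{\ln m/(2n)}$ as $m\to\infty$ and $n/\ln m\to\infty$.
\end{theorem}

Other sets of weights are covered as well. If $\|\omega\|_1\le b$ on $\Omega$, the operators $\pm b\eta_i$ give $\Delta\le bL\sqrt{\ln(2m)/(2n)}$. For an arbitrary $\Omega$, such as the product grid of \cite{Ima1}, let $L_\Omega$ bound the widths of the $g_\omega$. Width is a norm on the span of the $\eta_i$ modulo the identity. Its unit ball has a $\frac12$-net of at most $5^m$ points and lies in twice the convex hull of that net. Hence $\Delta\le2L_\Omega\sqrt{m/n}$.

The proof first passes to a known prior on targets, as in \cite{HW,JHL,GPSTW}. The closest work \cite{GPSTW} shows that a pretty good measurement on $O(\epsilon^{-2}\ln m)$ copies works with constant probability on all but a small fraction of the prior. It attributes the second logarithm to amplifying that probability. We need no amplification, because the nonlinear term cancels exactly by the probability matching argument used for Thompson sampling \cite{RVR}. Lemma~\ref{lem:op} then bounds the remaining term by a drop in conditional entropy, which telescopes as in de Finetti arguments \cite{BH}.

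\begin{proof}[Proof of the upper bound]
Absorbing scalars into $f$, assume $\|h_j\|\le R/2$. We prove eq.~(\ref{eq:thm}) for finite $\Omega$ with $n+1$ in place of $n$ on the right. The slack then covers a compact $\Omega$ by a sufficiently fine net, since $g_\omega$ is continuous.

\emph{Reduction to a prior.} The measurements with outcomes in $\Omega$ form a compact convex set. The finitely supported priors on full rank states form a convex set, which we give the $\ell_1$ norm. The prior average of $\Delta$ is affine and continuous in each of these two arguments, so Sion's theorem \cite{Sion} allows us to exchange the minimum over measurements with the supremum over priors. Full rank states are dense and $\Delta$ is continuous in $\mu$. It therefore suffices to treat one known prior, in which a full rank state $\mu_x$ occurs with probability $p_x>0$.

\emph{Cancellation of $f$.} Let $\omega_x\in\Omega$ be optimal for $\mu_x$, and put
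\begin{equation}
S_k:=\sum_xp_x\mu_x^{\otimes k},\qquad A_{j,k}:=\sum_xp_xw_j(\omega_x)\mu_x^{\otimes k}.
\end{equation}
Then $\sum_jA_{j,k}=S_k$. We omit the indices with $A_{j,0}=0$, so all these operators are positive definite. On $k$ copies, perform the measurement $\{\Phi_{S_k}(p_y\mu_y^{\otimes k})\}_y$ and output $\omega_y$. The joint law of the true index $x$ and the outcome $y$ is
\[
\tr\big[p_x\mu_x^{\otimes k}\,\Phi_{S_k}(p_y\mu_y^{\otimes k})\big],
\]
which is symmetric. Thus $\Ex f(\omega_y)=\Ex f(\omega_x)$. By linearity of $\Phi_{S_k}$, the prior average of the excess energy is
\begin{equation}
\Delta_k=\tr\Big[S_{k+1}\sum_j\Phi_{S_k}(A_{j,k})\otimes h_j\Big]-c,\qquad
c:=\sum_{x,j}p_xw_j(\omega_x)\tr\mu_xh_j .
\end{equation}

\emph{Entropy decrease.} Let $\widetilde S:=\sum_jA_{j,k}\otimes e^{-\beta h_j}$. Take the expectation of Lemma~\ref{lem:op} in the state $S_{k+1}$, whose marginal on the first $k$ copies is $S_k$. This gives
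\begin{equation}\label{eq:step1}
\beta(\Delta_k+c)\le\tr S_k\ln S_k-\tr S_{k+1}\ln S_{k+1}+D(S_{k+1}\|\widetilde S)+\frac{\beta^2R^2}8 .
\end{equation}
Likewise $A_{j,k}$ is the marginal of $A_{j,k+1}$, so eq.~(\ref{eq:joint}) gives
\begin{align}
D(S_{k+1}\|\widetilde S)&\le\sum_jD\big(A_{j,k+1}\big\|A_{j,k}\otimes e^{-\beta h_j}\big)\nonumber\\
&=\sum_j\tr A_{j,k+1}\ln A_{j,k+1}-\sum_j\tr A_{j,k}\ln A_{j,k}+\beta c .\label{eq:step2}
\end{align}
With $H_k:=\sum_j\tr A_{j,k}(\ln S_k-\ln A_{j,k})$, eqs.~(\ref{eq:step1}) and (\ref{eq:step2}) combine to
\begin{equation}
\beta\Delta_k\le H_k-H_{k+1}+\frac{\beta^2R^2}8 .
\end{equation}
Here $H_0\le\ln K$, since it is the Shannon entropy of $(A_{j,0})_j$. Also $H_{n+1}\ge0$, since $A_{j,n+1}\le S_{n+1}$. Summing over $k=0,\dots,n$, we find some $k\le n$ with
\[
\Delta_k\le\frac{\ln K}{\beta(n+1)}+\frac{\beta R^2}8 .
\]
The choice $\beta=R^{-1}\sqrt{8\ln K/(n+1)}$ makes the right side $R\sqrt{\ln K/(2(n+1))}$.
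\end{proof}

\begin{proof}[Proof of sharpness]
We embed the classical problem of finding one biased coin among $m$. Take diagonal contexts on the alphabet $\{0,1\}^m\cup\mathcal D$. Up to an additive constant, which does not affect $P_\omega^{(ME)}$, let $\eta_i(x)=L(\frac12-x_i)$ on the cube and $\eta_i=0$ on $\mathcal D$. As $|\mathcal D|\to\infty$, $\ln Z(\omega)-\ln|\mathcal D|\to0$ uniformly on the simplex.

Let the target $\mu_j$ consist of independent bits, all fair except that $x_j$ has mean $\frac12+a$. Here $a=\kappa\sqrt{\ln m/(2n)}$ with fixed $0<\kappa<1$. Up to an arbitrarily small error, the excess energy for $\mu_j$ is $La(1-\Ex_j\omega_j)$.

Any measurement on these diagonal states is a randomized function of $n$ samples. Let $\Lambda_j$ be their likelihood ratio against the uniform law on the cube, whose expectation we denote by $\Ex_0$. Then
\[
\Ex_j\omega_j\le\Pr\nolimits_j[\Lambda_j>m^\kappa]+m^\kappa\,\Ex_0\omega_j .
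\]
Under $\mu_j$, $\ln\Lambda_j$ has mean $n(2a^2+O(a^4))=(\kappa^2+o(1))\ln m$ and variance $O(\ln m)$. So the first term tends to zero by Chebyshev's inequality. The second term has average $m^{\kappa-1}$ over $j$. Hence some target has $\Delta\ge(1-o(1))La$. Now let $\kappa\to1$.
\end{proof}

\section{Mapping to Ground State Search}
We next make the search in eq.~(\ref{eq:G}) explicit. Let $K=|\Omega|\ge2$, and shift and rescale $G$ so that $0\le g_\omega\le I$. Nothing else about the $g_\omega$ is used, so the result also applies to the penalized Hamiltonian of \cite{Ima1} with its auxiliary states. A \emph{call} to an operator means one controlled use of a unitary that contains it as a block, or of the inverse unitary. The cost of building $G$, which is independent of the target, is counted through these calls.

\begin{theorem}\label{thm:ground}
For $0<\epsilon<1$, an explicit quantum algorithm finds $\omega$ with $E(\omega)\le E_*+\epsilon$ with probability at least $2/3$. It uses $O(\epsilon^{-2}\ln K)$ copies of $\mu$ and $\epsilon^{-1}\sqrt K\,\mathrm{polylog}(K/\epsilon)$ calls to $G$. No gap of $H_{\rm eff}$ is assumed.
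\end{theorem}

The order of the number of copies is optimal by the coin example, and the factor $\sqrt K$ is necessary because unstructured search is a special case \cite{BBBV}. The earlier searches in time $\sqrt K$ use higher powers of $\ln K$ in the number of copies \cite{BKLLSW,vAG}. Threshold search \cite{BO} scans the list and uses $O(\epsilon^{-2}\ln^2K)$ copies. The sequential protocol of \cite{COPW} is already linear in $\ln K$, so we claim no priority for that order alone. The point is to attain both orders together. We use a soft threshold, a standard device in this literature, and a leave-one-out stability argument in the manner of \cite{BE}.

\begin{proof}
Fix $\theta\in[0,1]$ and $0<\gamma<1$. We first construct a routine which, whenever $E_*\le\theta-\gamma$, returns a label with $E(\omega)\le\theta+\gamma$ with probability at least $1/6$. Put
\begin{equation}
\beta:=\frac\gamma{16},\quad n:=\Big\lceil\frac{\ln 2K}{\beta^2}\Big\rceil,\quad
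X_\omega:=\beta\sum_{k=1}^nh_\omega^{(k)},\quad A_\omega:=(I+e^{X_\omega})^{-1},
\end{equation}
where $h_\omega^{(k)}$ is $g_\omega-\theta$ acting on copy $k$. Let $*$ denote an optimal label. The scalar Hoeffding lemma gives $\langle e^{\beta h_*}\rangle\le e^{-\beta\gamma+\beta^2/8}\le1$. Therefore, for any number of copies,
\begin{equation}\label{eq:star}
\langle A_*^{-1}\rangle\le2 .
\end{equation}

\emph{Accuracy of the measurement $M_\omega=\Phi_S(A_\omega)$.} For the analysis only, add a further copy and replace $X_\omega$ by $X_\omega+sh_\omega^{(n+1)}$, $0\le s\le\beta$. The two summands commute. So $W=\sum_\omega|\omega\rangle\otimes A_\omega^{1/2}$ satisfies $W'=-\frac12BW$ with the Hermitian contraction
\[
B=\sum_\omega|\omega\rangle\langle\omega|\otimes h_\omega^{(n+1)}(I-A_\omega).
\]
Let
\[
Y(s):=\int_0^\infty V_t^\dagger\Big(\sum_{E(\omega)>\theta}|\omega\rangle\langle\omega|\otimes h_\omega^{(n+1)}\Big)V_t\,dt .
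\]
Eqs.~(\ref{eq:iso}) and (\ref{eq:flow}) give $\|Y'\|\le1$. At $s=0$ the added copy is independent of the outcome, so $\langle Y(0)\rangle=\Ex(E(\omega)-\theta)_+$. At $s=\beta$ the $n+1$ copies enter symmetrically, so
\begin{align*}
\beta(n+1)\langle Y(\beta)\rangle
&=\Big\langle\Phi_S\Big(\sum_{E(\omega)>\theta}X_\omega A_\omega\Big)\Big\rangle
\le\Big\langle\Phi_S\Big(-\sum_\omega A_\omega\ln A_\omega\Big)\Big\rangle\\
&\le\big\langle\Phi_S\big(-S\ln(S/K)\big)\big\rangle=\ln K-\langle\ln S\rangle\le\ln2K .
\end{align*}
The first inequality uses $\max(x,0)\le\ln(1+e^x)$, and the second uses operator concavity. The last uses $S\ge A_*$, Jensen's inequality and eq.~(\ref{eq:star}). Hence $\Ex(E(\omega)-\theta)_+\le2\beta$, and
\begin{equation}\label{eq:good}
\Pr[E(\omega)>\theta+\gamma]\le\tfrac18 .
\end{equation}

\emph{The Hamiltonian.} Return to $n$ copies and add a label $\bot$ to the register. For $t>0$ define
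\begin{equation}\label{eq:H}
H(t):=N_t^\dagger N_t,\qquad
N_t:=\sum_{\omega\in\Omega}\Big(\sqrt t\,|\omega\rangle\langle\omega|\otimes I-|\omega\rangle\langle\bot|\otimes A_\omega^{1/2}\Big).
\end{equation}
Its ground space consists of the vectors $\sqrt t\,|\bot\rangle\otimes v+Wv$, which have energy zero. Its other eigenvalues are those of $tI+WW^\dagger$. Thus its gap is at least $t$, and its norm is at most $t+K$. With the label $\bot$ written first, the ground space projector is
\begin{equation}
\Pi_t=\begin{pmatrix}\sqrt t\,I\\ W\end{pmatrix}(S+t)^{-1}\begin{pmatrix}\sqrt t\,I& W^\dagger\end{pmatrix}.
\end{equation}
Notice that its block from $\bot$ to $\Omega$ is exactly $\sqrt t\,V_t$.

Let $q=\lceil\ln(512K)\rceil$, draw $u$ uniformly from $[0,1)$, and put
\[
t_j:=\frac{e^{j+u}}{32},\qquad C_u:=\sum_{j=0}^{q-1}|j\rangle\otimes\sqrt{t_j}\,V_{t_j}.
\]
We realize $C_u/\sqrt q$ as a block by preparing $\bot$ and a uniform superposition of $j$, applying $\Pi_{t_j}$, and keeping the labels in $\Omega$. As a function of $\ln t$, $tx/(x+t)^2$ is unimodal with integral $1$ and maximum $1/4$. Hence $\|C_u\|^2\le5/4$.

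Averaged over $u$, the effect of the label $\omega$ under $C_u$ is the integral defining $M_\omega$, restricted to an interval containing $[1/32,16K]$. By eq.~(\ref{eq:star}), the total probability omitted is at most
\[
\Big\langle\frac{1/32}{S+1/32}+\frac S{S+16K}\Big\rangle\le\frac{\langle A_*^{-1}\rangle}{32}+\frac1{16}\le\frac18 .
\]
Together with eq.~(\ref{eq:good}), this shows that a unitary with block $C_u/2$ returns a good label with probability at least $\frac14\cdot\frac34=\frac3{16}$.

\emph{Cost.} Singular value transformation \cite{GSLW} realizes each of the following as a block, given calls to a contraction $A$:
\begin{enumerate}
\item[(i)] $p(A)$ with $O(\deg p)$ calls, if $A$ is Hermitian and the real polynomial $p$ satisfies $|p|\le\frac12$ on $[-1,1]$;
\item[(ii)] the projector onto $\ker A$ to error $\xi$ with $O(\kappa^{-1}\ln(1/\xi))$ calls, if all nonzero singular values of $A$ are at least $\kappa$;
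\item[(iii)] $\alpha A$ to error $\xi$ with $O(\alpha\ln(\alpha/\xi))$ calls, if $\alpha>1$ and $\alpha\|A\|\le\frac23$.
\end{enumerate}
An error $\xi$ in $A$ changes a transformation of degree $k$ by $O(k\sqrt\xi)$ \cite{GSLW}. We nest three transformations, so inverse polynomial accuracies in $K/\gamma$ suffice. They cost only logarithmic factors, which we suppress in $\widetilde O$.

One call to $G$ and controlled swaps realize $\bar G:=n^{-1}\sum_kG^{(k)}$. The function $(1+e^{\beta n(y-\theta)})^{-1/2}$ is analytic and bounded by one for $|\operatorname{Im}y|\le\pi/(2\beta n)$. Chebyshev approximation and (i) therefore realize a constant multiple of $W/\sqrt K$ with $\widetilde O(\beta n)=\widetilde O(1/\gamma)$ calls. A linear combination then realizes $N_t$ divided by $O(\sqrt{t+K})$. For $t\ge1/32$, its nonzero singular values are at least a constant times $K^{-1/2}$. So (ii) gives $\Pi_t$ at a further factor $\widetilde O(\sqrt K)$; this is spectral gap amplification \cite{SB}. Finally, (iii) with $\alpha=\sqrt q/2$ gives $C_u/2$. The routine makes $\widetilde O(\sqrt K/\gamma)$ calls, all on the same $n$ copies, and succeeds with probability at least $1/6$.

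\emph{Removing the threshold.} We maintain an interval $[a,a+w]$ with $a\le E_*$ and a label of energy at most $a+w$, starting from $[0,1]$. Set $\theta=a+w/2$ and $\gamma=w/12$. Repeat the routine, and estimate the energy of each returned label to within $\gamma$ by phase estimation of $\bar G$ on fresh copies.

If some estimate is at most $\theta+2\gamma$, keep that label and the interval $[a,a+3w/4]$. Otherwise conclude that $E_*>\theta-\gamma$, and keep the old label and $[a+w/4,a+w]$. Stop when $w\le\epsilon$.

In the $j$-th stage counted from the end, $\gamma\ge(4/3)^{j-1}\epsilon/12$. Using $O(j)$ repetitions and $O(j/\gamma^2)$ copies per estimate makes the failure probability of this stage at most $4^{-j}$. The stage uses $O(j^2\gamma^{-2}\ln K)$ copies and $\widetilde O(j^2\sqrt K/\gamma)$ calls. Summing over $j\ge1$ proves the theorem.
\end{proof}

\section{Linear Mixing}
Suppose finally that the mixing only has to match the best single context. For a state $\rho$ put
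\begin{equation}
\mathcal E(\rho):=D(\mu\|\rho)-\min_iD(\mu\|\sigma_i).
\end{equation}
For commuting contexts, the progressive mixture of Yang and Catoni \cite{Yang,Catoni} achieves $\Ex\,\mathcal E\le\ln m/(n+1)$ with no bound on $L$. Estimating the energies and selecting a context gives only a rate proportional to $L/\sqrt n$. We show that the fast rate survives noncommutativity up to a logarithm, and that a logarithm is necessary.

\begin{theorem}\label{thm:linear}
For all contexts and all $n\ge2$, an explicit procedure on $n$ copies outputs a probability vector $\omega$ with
\begin{equation}
\Ex\,\mathcal E(P^{(L)}_\omega)\le C\,\frac{\ln m\,\ln(mn)}n\qquad\text{for every }\mu,
\end{equation}
where $C$ is an absolute constant, independent of $d$ and $L$. For $2\le m\le n$, this is optimal up to a constant in the worst case over contexts, even among procedures that may output any state.
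\end{theorem}

The procedure is greedy, as in \cite{LB}, and uses the gain from mixing to cancel a variance, as in \cite{Aud}. It needs the following operator inequality.

\begin{lemma}\label{lem:curv}
Let $\rho>0$ and $\frac12\rho\le\rho'\le\Gamma\rho$ with $\Gamma\ge2$. Put $J:=\ln\frac{\rho+\rho'}2-\frac12(\ln\rho+\ln\rho')$. Then
\[
(\ln\rho-\ln\rho')^2\le32(\ln\Gamma)J+\frac{16}\Gamma I .
\]
\end{lemma}

\begin{proof}
Let $a=(\rho+t)^{-1}$ and $b=(\rho'+t)^{-1}$; all integrals are over $t>0$. We have $\ln\rho'-\ln\rho=\int(a-b)\,dt$. Since $a+b\le2/t$,
\[
J=\int\Big[\frac{a+b}2-2a(a+b)^{-1}b\Big]dt=\frac12\int(a-b)(a+b)^{-1}(a-b)\,dt\ge\frac14\int t(a-b)^2dt .
\]
Let $P_t$ be the spectral projector of $\rho$ onto $[t/\Gamma^2,t\Gamma^2]$. Split $\int(a-b)\,dt=Y_1+Y_2$ with $Y_1=\int P_t(a-b)\,dt$. Since $\int P_t\,dt/t=4(\ln\Gamma)I$, the Cauchy--Schwarz inequality gives $Y_1^\dagger Y_1\le16(\ln\Gamma)J$.

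For $Y_2$, write $a-b=a\rho^{1/2}F\rho'^{1/2}b$, where $F=\rho^{-1/2}\rho'^{1/2}-\rho^{1/2}\rho'^{-1/2}$ has norm at most $2\sqrt\Gamma$. Direct integration gives
\[
\int(I-P_t)a^2\rho\,dt=\frac2{1+\Gamma^2}I,\qquad\int b^2\rho'\,dt=I .
\]
Cauchy--Schwarz now gives $\|Y_2\|^2\le8/\Gamma$. The claim follows from $(Y_1+Y_2)^\dagger(Y_1+Y_2)\le2Y_1^\dagger Y_1+2Y_2^\dagger Y_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\emph{Upper bound.} Put $\Gamma=mn$, $r=\ln\Gamma$, $\beta=1/(16r)$ and $q=\lceil\log_{4/3}n\rceil$. Start from $\rho_0=m^{-1}\sum_i\sigma_i$, for which $\mathcal E(\rho_0)\le\ln m$. In round $l=1,\dots,q$, let
\[
\rho_i':=\tfrac12(\rho_{l-1}+\sigma_i),\qquad h_i:=\ln\rho_{l-1}-\ln\rho_i' .
\]
Apply the measurement of eq.~(\ref{eq:hedge}) to $n_l=\lfloor\frac n5(\frac45)^{q-l}\rfloor$ fresh copies. On outcome $i$, set $\rho_l=\frac12(\rho_{l-1}+\rho_i')=\frac34\rho_{l-1}+\frac14\sigma_i$. The output $\rho_q$ is a linear mixing, and $\sum_ln_l\le n$.

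For every $i$ we have $\rho_{l-1}\ge(3/4)^{q-1}\rho_0\ge\sigma_i/\Gamma$. Hence $\|h_i\|\le r$, and Lemma~\ref{lem:curv} for the pair $(\rho_{l-1},\rho_i')$ gives $\beta h_i^2\le2J_i+I/n$. By the definition of $J_i$,
\[
\mathcal E(\rho_l)=\mathcal E(\rho_{l-1})+\tfrac12\langle h_i-2J_i\rangle .
\]
Operator concavity, applied to the best context, gives $\min_i\langle h_i\rangle\le-\frac12\mathcal E(\rho_{l-1})$. So eq.~(\ref{eq:hedge}), used conditionally on the earlier rounds, yields
\[
\Ex\,\mathcal E(\rho_l)\le\frac34\,\Ex\,\mathcal E(\rho_{l-1})+\frac{8r\ln m}{n_l+1}+\frac1{2n}.
\]
Since $\sum_l(3/4)^{q-l}/(n_l+1)\le80/n$, we obtain $\Ex\,\mathcal E(\rho_q)\le(\ln m+640\,r\ln m+2)/n$.

\emph{Lower bound.} We use Assouad's hypercube method \cite{Tsy}. Let $k=\lfloor\log_2m\rfloor$ and $a=k/(16n)$. Draw $s\in\{\pm1\}^k$ uniformly and take the target
\[
|\psi_s\rangle=\sqrt{1-a}\,|0\rangle+\sqrt{a/k}\,\sum_{j=1}^ks_j|j\rangle .
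\]
The contexts are these states with an arbitrarily small admixture of the maximally mixed state, repeated if $m>2^k$. Then $\min_iD(\psi_s\|\sigma_i)$ is arbitrarily small.

Two targets that differ in one sign have overlap $1-1/(8n)$, so their $n$-fold copies are at trace distance at most $1/2$. Every estimate of $s$ therefore gets each sign wrong with probability at least $1/4$. It follows that it gets at least $k/8$ signs wrong with probability at least $1/8$.

Let the output $\rho$ have largest eigenvalue $1-b$ with unit eigenvector $v$. Estimate $s$ by the $s'$ for which $\psi_{s'}$ is closest to $v$ in trace distance. If $k/8$ or more signs are wrong, then $1-|\langle\psi_s|\psi_{s'}\rangle|^2\ge a/4$, and the triangle inequality gives $1-|\langle v|\psi_s\rangle|^2\ge a/16$. All other eigenvalues of $\rho$ are at most $b$. On this event, therefore,
\[
D(\psi_s\|\rho)=-\langle\psi_s|\ln\rho|\psi_s\rangle\ge\max\Big\{b,\ \frac a{16}\ln\frac1b\Big\}\ge\frac a{32}\ln\frac1a .
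\]
The last step uses the first term when $b\ge\sqrt a$ and the second otherwise. Thus $\Ex D(\psi_s\|\rho)\ge\frac a{256}\ln\frac1a$. For $m\le n$, this is at least a constant times $\ln m\,\ln(mn)/n$.
\end{proof}

\end{document}
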